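# Distorted and puncture black holes: an exponentially convergent Galerkin-Collocation method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a fully discrete Galerkin-Collocation scheme for three-dimensional distorted black holes, in the inversion and puncture formulations. We prove that with $N$ unknowns its error is $O(\exp(-bN^{1/3}))$, at every amplitude for which the data exist. The theorem also covers rotating axisymmetric distortions and single Bowen-York holes. A Galerkin version has the same rate for any number of Bowen-York punctures with arbitrary momenta and spins. We also prove that the rational Chebyshev bases previously used for distorted holes cannot converge exponentially: their best error at radial degree $N_x$ is $\exp[-(4/\sigma^2+o(1))\ln^2N_x]$, where $\sigma$ is the width of the wave. Finally, we show that $\Psi_4$ on the time-symmetric slice is $O(r^{-5})$, with a purely quadrupolar leading term.

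## I. Introduction

A numerical evolution of black holes starts from a solution of the constraint equations. Spectral methods are attractive for this task because an analytic function on a three-dimensional box can be approximated with error $\exp(-bN^{1/3})$ by $N$ modes. Black hole data, however, generally fail to be analytic at the compactified asymptotic ends.

Distorted black holes, in which a Brill wave surrounds the hole, were introduced by Bernstein et al. [1]. They were extended to rotating holes in Ref. [2] and to three dimensions in Ref. [3]. Brown and Lowe [4] constructed them with the puncture method of Brandt and Brügmann [5]. Kidder and Finn [6] solved the axisymmetric problem by Chebyshev collocation and observed convergence slightly slower than exponential. De Oliveira and Rodrigues [7] treated the three-dimensional problem with a Galerkin-Collocation method based on rational Chebyshev functions. On numerical evidence they reported exponential convergence and a decay $\Psi_4\sim r^{-3}$ with a rich angular pattern.

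For Bowen-York punctures [8] with linear momentum, Ansorg, Brügmann and Tichy [9] found logarithms at infinity that make their spectral method converge algebraically. These terms are still present in current implementations [10]. Galerkin-Collocation codes [11] and $hp$-adaptive codes [12] for punctures have been assessed numerically. On the rigorous side, quasi-optimality of Galerkin approximations to the constraints is known [13], and the standard $hp$ estimate for point singularities in three dimensions is $\exp(-bN^{1/4})$ [14]. We know of no proof of the rate $\exp(-bN^{1/3})$ for distorted holes or for boosted punctures.

Our aim is to attain this rate and prove it. The key fact is that the harmonic of degree $\ell$ of the solution decays like $\exp[-\delta(\ell+1)(1+|\ln r|)]$. We can therefore use many collocation spheres, equally spaced in $\ln r$, while keeping few harmonics on most of them.

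Several ingredients are borrowed. The logarithmic coordinate is that of Refs. [1–3], and the combination of radial collocation with an angular Galerkin method follows Ref. [7]. Sinc approximation is classical [15]. Radius-dependent angular grids are used in quantum chemistry [16], and sums of one-centre expansions appear in Ref. [17].

Section II gives the equations and the regularity of their solutions. Section III describes the schemes. Section IV establishes their convergence, the exact rate for rational Chebyshev bases, and the behaviour of $\Psi_4$. Section V discusses the scope of the results. The main regularity lemma is proved in the Appendix.

## II. The initial data problem: basic equations and regularity

We consider maximal vacuum data with extrinsic curvature $\Psi^{-2}\bar A_{ij}$ and metric

$$ds^2=\Psi^4\left[e^{2q}(dr^2+r^2d\theta^2)+r^2\sin^2\theta\,d\phi^2\right].\tag{1}$$

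The radius $a$ of Refs. [1,7] is our unit of length. We put $\eta=\ln r$ and write $\omega\in S^2$ for the direction $(\theta,\phi)$. The wave is $q=A_0f(\eta)Q(\omega)$, with

$$f=e^{-(\eta+\eta_0)^2/\sigma^2}+e^{-(\eta-\eta_0)^2/\sigma^2},\qquad Q=\sin^n\theta\,(1+c\cos^2\phi).\tag{2}$$

Here $n\ge2$ is even, and we take $n\ge4$ if $c\neq0$, as in the computations of Ref. [7]. Then $Q/\sin^2\theta$ is a polynomial in $\omega$. In the excluded case the curvature of the conformal metric is discontinuous on the axis.

Let $\nabla$ and $\Delta$ be the gradient and Laplacian of $S^2$. For $\psi=r^{1/2}\Psi$ the Hamiltonian constraint reads

$$\mathcal L\psi\equiv-\psi_{\eta\eta}-\Delta\psi+\tfrac14\psi=F[\psi]\equiv\partial_\phi(\beta\psi_\phi)+V\psi+S\psi^{-7},\tag{3}$$

where $S=\frac18r^6e^{2q}\bar A_{ij}\bar A^{ij}$ and

$$\beta=\frac{e^{2q}-1}{\sin^2\theta},\qquad V=\frac14\left[q_{\eta\eta}+q_{\theta\theta}+\frac{e^{2q}(2q_{\phi\phi}+3q_\phi^2)}{\sin^2\theta}\right].$$

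For one hole we allow any $S=S_0+e^\eta S_1+e^{2\eta}S_2\ge0$ with the $S_i$ polynomials in $\omega$. This includes:

- the three-dimensional data of Refs. [3,7], for which $S=0$;
- axisymmetric distortions with Bowen-York spin $J$ [2], for which $S=\frac94J^2\sin^2\theta$;
- a Bowen-York hole with arbitrary momentum and spin, for which $q=0$.

With puncture parameter $m_0>0$, the boundary conditions are

$$\psi=\psi_0+u,\qquad\psi_0=e^{\eta/2}+\tfrac12m_0e^{-\eta/2},\qquad u=O(e^{-|\eta|/2}).\tag{4}$$

*Our only assumption on the size of the parameters is that (3)–(4) has a smooth positive solution.* Interior elliptic estimates on unit slabs then show that every derivative of $u$ is $O(e^{-|\eta|/2})$.

We write $\langle\cdot\rangle$ for the mean over $S^2$ and $\|\cdot\|$ for the associated $L^2$ norm. The component of $v$ of harmonic degree $\ell$ is $v_\ell$, and it obeys $\sup|v_\ell|\le\sqrt{2\ell+1}\,\|v_\ell\|$. On the cylinder $\mathbb R\times S^2$ we use

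$$\|v\|_0^2=\int\langle v^2\rangle\,d\eta,\qquad\|v\|_1^2=(v,v)_1=\int\langle v_\eta^2+|\nabla v|^2+\tfrac14v^2\rangle\,d\eta.$$

The positive constants $C$ and $b$ depend on the data and may change from line to line.

**Lemma 1.** *The form $\mathcal E(v,w)=(v,w)_1+\int\langle\beta v_\phi w_\phi-Vvw\rangle d\eta$ satisfies $\mathcal E(v,v)\ge\gamma\|v\|_1^2$ on $H^1$ for some $\gamma>0$.*

*Proof.* This is a standard argument (cf. Ref. [18]). The expression $|Dv|^2=v_\eta^2+v_\theta^2+e^{2q}v_\phi^2/\sin^2\theta$ is uniformly equivalent to $v_\eta^2+|\nabla v|^2$. Multiplying (3) by $v^2/\psi$ and integrating gives

$$\mathcal E(v,v)=\int\langle\psi^2|D(v/\psi)|^2+S\psi^{-8}v^2\rangle\,d\eta .$$

This is positive for $v\ne0$, because $\psi\notin L^2$. Since $V\to0$ at both ends, $\mathcal E$ is a compact perturbation of a coercive form. Being positive, it is coercive. ∎

As $\psi^{-7}$ is decreasing, the difference $w$ of two solutions has $\mathcal E(w,w)\le0$, so the solution is unique. If $m_0=2$ and $S$ is independent of $\eta$, then $\psi$ is even in $\eta$. It therefore satisfies the isometry condition $\psi_\eta=0$ at the throat, in agreement with Ref. [4].

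We say that $v$ belongs to the class $\mathcal A$ if each $v_\ell$ extends holomorphically to a common strip $|\mathrm{Im}\,\eta|<d$ and, for some $\delta>0$,

$$\|v_\ell(\eta)\|\le Ce^{-\delta(\ell+1)(1+|\xi|)},\qquad\xi=\mathrm{Re}\,\eta.\tag{5}$$

If this holds on a half-strip, we say that $v$ is of class $\mathcal A$ at that end. We need four elementary facts.

(a) $\mathcal A$ is closed under $\partial_\eta$, $\partial_\phi$, $\Delta$ and products. For products, note that $v_\ell w_k$ has degree at most $\ell+k$ and norm at most $\sqrt{2\ell+1}\,\|v_\ell\|\|w_k\|$. In each case one decreases $d$ and $\delta$.

(b) A real analytic function on the cylinder that is of class $\mathcal A$ at both ends belongs to $\mathcal A$. Indeed, for $\eta$ near a compact interval Cauchy's estimates give $\|\Delta^kv\|\le C^{k+1}(2k)!$, whence $\|v_\ell\|\le Ce^{-\delta\ell}$.

(c) If $G$ is holomorphic near $0\in\mathbb C^3$, then $e^{-\eta/2}G(e^{-\eta}\omega)$ is of class $\mathcal A$ at $+\infty$. The $k$th Taylor term of $G(e^{-\eta}\omega)$ is a polynomial of degree $k$ bounded by $C^{k+1}e^{-k\xi}$.

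(d) For $|\mathrm{Im}\,\eta|\le1$, the term of order $A_0^k$ in $\beta$ or $V$ ($k\ge1$) is a polynomial in $\omega$ of degree at most $nk$. It is bounded by $g^k/k!$, where $g(\xi)=\exp(-\xi^2/\sigma^2+C|\xi|+C)$. Hence $\beta$, $V$ and their angular derivatives are $O(g)$. Moreover, $\beta$ and $V$ lie in $\mathcal A$, and they remain there after multiplication by any fixed $e^{t\eta}$ or polynomial in $\omega$.

**Lemma 2.** *Let $\psi=\mu e^{\eta/2}+w$ be a smooth solution of (3) for large $\eta$, with $\mu>0$ and $w=O(e^{-\eta/2})$. Suppose that $e^{-2\eta}S$ is a finite sum of terms $P(\omega)G(e^{-\eta},e^{-\eta}\omega)$, with $P$ a polynomial and $G$ holomorphic near $0\in\mathbb C^4$. Then $w$ is of class $\mathcal A$ at $+\infty$.*

The proof is in the Appendix. The lemma applies at $-\infty$ after the change $\eta\to-\eta$. Smooth solutions of analytic elliptic equations are analytic [19], so (b) gives $u\in\mathcal A$. Equation (3), with (a) and (d), then gives $S\psi^{-7}\in\mathcal A$. In a thin strip we also have $S\psi^{-7}=O(e^{-3|\xi|/2})$, and the geometric mean of this bound and (5) absorbs a factor $e^{\eta/2}$. Thus

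$$u,\quad S\psi^{-7},\quad e^{\eta/2}S\psi^{-7}\ \in\ \mathcal A.\tag{6}$$

Finally, with $\lambda=\ell+\frac12$, the bounded solution of (3) in each harmonic is

$$u_\ell(\eta)=\frac1{2\lambda}\int_{\mathbb R}e^{-\lambda|t|}F_\ell(\eta+t)\,dt.\tag{7}$$

The case $\ell=0$ gives the ADM mass (the ADM energy, if there is net momentum):

$$M=-2\lim_{r\to\infty}r^2\partial_r\langle\Psi\rangle=m_0+2\int e^{\eta/2}\langle V\psi+S\psi^{-7}\rangle\,d\eta.\tag{8}$$

## III. The numerical scheme

### A. One hole: the inversion and puncture methods

The scheme has one integer parameter $p\ge1$. Set

$$h=\frac1p,\qquad\eta_j=jh,\qquad L_j=\left\lfloor\frac p{1+|\eta_j|}\right\rfloor-1 .$$

Let $Y_{\ell m}$ be real harmonics, orthonormal for $\langle\cdot\rangle$, and let $\mathrm{sinc}\,t=\sin(\pi t)/(\pi t)$. We approximate $\psi$ by $\psi_p=\psi_0+u_p$, where

$$u_p=\sum_j\sum_{\ell\le L_j}\sum_{|m|\le\ell}c_{j\ell m}\,\mathrm{sinc}(p\eta-j)\,Y_{\ell m}(\omega).\tag{9}$$

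Spheres with $L_j=-1$ are omitted. The space $X_p$ of functions (9) has dimension

$$N=\sum_j(L_j+1)^2\le p^2\sum_{j\in\mathbb Z}(1+|j|/p)^{-2}\le3p^3.\tag{10}$$

On the sphere $\eta=\eta_j$, let $\langle\cdot\rangle_j$ be a quadrature for the mean that has positive weights and is exact up to degree $3L_j$. The product of the Gauss-Legendre and trapezoidal rules does this with $O((L_j+1)^2)$ nodes, so there are $O(N)$ nodes in total.

Collocation in $\eta$ and Galerkin projection in the angles give, for $\ell\le L_j$,

$$\sum_kD_{jk}c_{k\ell m}+(\ell+\tfrac12)^2c_{j\ell m}+\big\langle\beta\,\partial_\phi u_p\,\partial_\phi Y_{\ell m}-(V\psi_p+S\psi_p^{-7})Y_{\ell m}\big\rangle_j=0.\tag{11}$$

Here $D_{jj}=\pi^2p^2/3$, $D_{jk}=2p^2(-1)^{j-k}/(j-k)^2$ for $k\neq j$, and absent coefficients are zero. The nonlinear term is omitted at nodes where $S=0$. At the other nodes we require $\psi_p>0$. The mass is computed from

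$$M_p=m_0+2h\sum_je^{\eta_j/2}\langle V\psi_p+S\psi_p^{-7}\rangle_j.\tag{12}$$

This is the puncture method, and it needs no domain decomposition. For isometric data the system is invariant under $j\to-j$. Setting $c_{-j,\ell m}=c_{j\ell m}$ gives the inversion method, with the throat condition satisfied exactly.

### B. Several punctures

Let $q=0$, and let $\bar A_{ij}$ be a sum of Bowen-York tensors centred at distinct points $\mathbf x_1,\dots,\mathbf x_{n_h}$. Put $r_i=|\mathbf x-\mathbf x_i|$, $\omega_i=(\mathbf x-\mathbf x_i)/r_i$ and $\varrho=\bar A_{ij}\bar A^{ij}/8$. The constraint is

$$\Psi=\Psi_0+U,\qquad\Psi_0=1+\sum_i\frac{m_i}{2r_i},\qquad-\partial^2U=\varrho\,\Psi^{-7},$$

where $\partial$ is the Euclidean gradient. For $m_i>0$ it has a unique continuous solution $U\ge0$ with $U=O(r^{-1})$ and $\partial U\in L^2$ [5,20].

We take one copy of $X_p$ around each puncture:

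$$Z_p=\Big\{\sum_ir_i^{-1/2}v_i(\ln r_i,\omega_i):\ v_i\in X_p\Big\},\qquad\dim Z_p\le3n_hp^3 .$$

With $U_p^+=\max(U_p,0)$, we define $U_p\in Z_p$ by

$$\int\partial U_p\cdot\partial v\,d^3x=\int\varrho\,(\Psi_0+U_p^+)^{-7}v\,d^3x\qquad\text{for all }v\in Z_p.\tag{13}$$

The corresponding mass is $M_p=\sum_im_i+(2\pi)^{-1}\int\varrho(\Psi_0+U_p^+)^{-7}d^3x$. In this scheme the integrals are taken to be exact.

## IV. Results: convergence, ADM mass and the angular pattern of $\Psi_4$

### A. Exponential convergence for one hole

**Theorem 1.** *There is $b>0$ such that, for all large $p$, the system (11) has exactly one solution satisfying the positivity requirement, and for every $s$*

$$\|\psi-\psi_p\|_{H^s(\mathbb R\times S^2)}+\sup\left|\frac{\psi_p}\psi-1\right|+|M-M_p|\le C_se^{-bp}\le C_se^{-b(N/3)^{1/3}} .$$

*If $S=0$, the matrix of (11) is symmetric and positive definite, with condition number $O(p^2)$.*

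*Proof.* We treat approximation, stability and consistency in turn.

*Approximation.* Let $\Pi_j$ be the projection on degrees $\ell\le L_j$, and let $Iv=\sum_j\mathrm{sinc}(p\eta-j)\,\Pi_jv(\eta_j)$. We claim that every $v\in\mathcal A$ satisfies

$$\sum_{j\in\mathbb Z}\|(1-\Pi_j)v(\eta_j)\|_{H^s(S^2)}+\|v-Iv\|_{H^s}+\Big|\int\langle v\rangle d\eta-h\sum_j\langle v\rangle_j\Big|\le C_se^{-bp}.\tag{14}$$

If $\ell>L_j$, then $(\ell+1)(1+|\eta_j|)>p$. By (5), $\|v_\ell(\eta_j)\|\le Ce^{-\delta p/2}e^{-\delta(\ell+|\eta_j|)/2}$. Summation bounds the first term, with powers of $p$ absorbed by decreasing $b$.

Shifting the contour shows that the Fourier transform in $\eta$ obeys $\|\hat v_\ell(\zeta)\|\le Ce^{-\delta\ell-d|\zeta|/2}$. By Poisson summation, the full series $\sum_j\mathrm{sinc}(p\eta-j)v(\eta_j)$ has transform $\sum_k\hat v(\zeta+2\pi pk)$ for $|\zeta|<\pi p$, and zero elsewhere. It is therefore exponentially close to $v$ in $H^s$. By the first bound it is also exponentially close to $Iv$.

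The same formula at $\zeta=0$ controls the trapezoidal rule in $\eta$. The angular rule is exact on $\Pi_jv$, so its error is at most $\sup|(1-\Pi_j)v(\eta_j)|$. This proves (14).

*Stability.* If $v,w\in L^2$ have $\eta$-frequencies in $[-\pi p,\pi p]$, then

$$\int\langle vw\rangle\,d\eta=h\sum_{j\in\mathbb Z}\langle vw\rangle(\eta_j).\tag{15}$$

Hence (11) is equivalent to

$$\mathcal E_p(u_p,v)=h\sum_j\langle(V\psi_0+S\psi_p^{-7})v\rangle_j\qquad\text{for all }v\in X_p,\tag{16}$$

where $\mathcal E_p(v,w)=(v,w)_1+h\sum_j\langle\beta v_\phi w_\phi-Vvw\rangle_j$.

Let $\mathcal E_p^*$ be the same form with exact angular means. The quadrature is exact when $\beta,V$ are replaced by $\Pi_j\beta,\Pi_jV$. It is also exact on $v^2$ and $v_\phi^2$, and its weights are positive. Thus (14) and the Cauchy-Schwarz inequality give

$$|\mathcal E_p(v,w)-\mathcal E_p^*(v,w)|\le Ce^{-bp}\|v\|_1\|w\|_1\qquad(v,w\in X_p).\tag{17}$$

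Ellipticity and (15) give, for some $\gamma_0>0$,

$$\mathcal E_p^*(v,v)\ge\gamma_0\|v\|_1^2-C\|v\|_0^2.\tag{18}$$

To remove the negative term, let $\tilde v$ be the piecewise linear interpolant of $v\in X_p$ at the points $\eta_j$, $j\in\mathbb Z$. Then $\|\tilde v_\eta\|_0\le\|v_\eta\|_0$ and $\|v-\tilde v\|_0\le h\|v_\eta\|_0$. Fix $\Gamma>\sup|V|$ and put

$$a_\eta(y)=\langle|\nabla y|^2+\beta y_\phi^2+(\tfrac14-V+\Gamma)y^2\rangle .$$

This form is uniformly equivalent to the squared $H^1(S^2)$ norm, and $a_\eta\le(1+Ch)a_{\eta'}$ for $|\eta-\eta'|\le h$. By convexity,

$$\int a_\eta(\tilde v)\,d\eta\le(1+Ch)\,h\sum_ja_{\eta_j}(v(\eta_j)).$$

Consequently $\mathcal E(\tilde v,\tilde v)+\Gamma\|\tilde v\|_0^2\le\mathcal E_p^*(v,v)+\Gamma\|v\|_0^2+Ch\|v\|_1^2$. The quantities $\|\tilde v\|_0^2$ and $\|v\|_0^2$ differ by at most $Ch\|v\|_1^2$, so Lemma 1 yields

$$\mathcal E_p^*(v,v)\ge\tfrac\gamma4\|v\|_0^2-Ch\|v\|_1^2 .$$

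Add a fixed large multiple of this inequality to (18) and use (17). For large $p$ we obtain

$$\mathcal E_p(v,v)\ge\gamma_1\|v\|_1^2\qquad(v\in X_p),\tag{19}$$

with $\gamma_1>0$ independent of $p$. On $X_p$ we also have $\mathcal E_p(v,v)\le Cp^2\|v\|_0^2$ and $\|v\|_0^2=h\sum c_{j\ell m}^2$. This proves the statement about the matrix.

Equation (16) is the stationarity condition of

$$\tfrac12\mathcal E_p(v,v)+h\sum_j\langle\tfrac16S(\psi_0+v)^{-6}-V\psi_0v\rangle_j$$

on the open convex set defined by the positivity requirement. This function is strictly convex, and it tends to $+\infty$ at the boundary and at infinity. It therefore has exactly one stationary point.

*Consistency.* Let $u^*=Iu$. For large $p$, (14) gives $\psi_0+u^*\ge\psi/2$. Testing (3) on each sphere with $v\in X_p$ gives

$$h\sum_j\langle v\,\mathcal Lu+\beta u_\phi v_\phi-Vuv-(V\psi_0+S\psi^{-7})v\rangle(\eta_j)=0 .$$

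We make three replacements, each at a cost of at most $Ce^{-bp}\|v\|_1$.

1. We replace $u$ by $u^*$ in the first three terms. The cost is controlled by (14) and the inequality $h\sum_j\|w(\eta_j)\|^2\le2\|w\|_0^2+2h^2\|w_\eta\|_0^2$. By (15), the first term becomes $(u^*,v)_1$.
2. We replace the remaining means by quadratures. Here we use (17), and (14) for $V\psi_0+S\psi^{-7}\in\mathcal A$.
3. We replace $\psi^{-7}$ by $(\psi_0+u^*)^{-7}$, using (14) and the boundedness of $S\psi^{-8}$.

Thus $u^*$ satisfies (16) up to $Ce^{-bp}\|v\|_1$. Subtract (16) and take $v=u^*-u_p$. The nonlinear term has a favourable sign, since $S\ge0$, the weights are positive and $t^{-7}$ decreases. By (19), $\|u^*-u_p\|_1\le Ce^{-bp}$.

On $X_p$ we have $\|v\|_{H^s}\le C_sp^s\|v\|_1$. Together with (14), this gives the $H^s$ estimate. The uniform estimate follows from Sobolev embedding and $\inf\psi>0$.

The integrand of (8) lies in $\mathcal A$ by (6) and (d), so (14) applies to it. Replacing $\psi$ by $\psi_p$ in the resulting sum costs at most $C\sup|\psi-\psi_p|$, because $e^{\eta/2}(|V|+S\psi^{-8})=O(e^{-|\eta|})$. ∎

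### B. Exponential convergence for several punctures

**Theorem 2.** *For any positive bare masses and any momenta and spins, (13) has a unique solution for every $p$, and*

$$\|\partial(U-U_p)\|_{L^2(\mathbb R^3)}+|M-M_p|\le Ce^{-bp}\le C\exp\left[-b\,(\dim Z_p/3n_h)^{1/3}\right].$$

*Proof.* Both $\varrho\Psi_0^{-7}$ and $\varrho\Psi_0^{-8}$ are bounded by $C(1+|\mathbf x|)^{-4}$. By Hardy's inequality, the map $v\mapsto-\partial^2v-\varrho(\Psi_0+v^+)^{-7}$ is Lipschitz from $\dot H^1(\mathbb R^3)$ to its dual. It is also strongly monotone. Hence $U_p$ exists and is unique, and the usual Céa argument gives

$$\|\partial(U-U_p)\|_{L^2}\le C\inf_{v\in Z_p}\|\partial(U-v)\|_{L^2}.$$

Hardy's inequality likewise bounds $|M-M_p|$ by a multiple of the left side.

Now $\|\partial(r^{-1/2}v)\|_{L^2}^2=4\pi\|v\|_1^2$. By (14), it suffices to write $U=\sum_iU_i$ with $r_i^{1/2}U_i\in\mathcal A$ as a function of $(\ln r_i,\omega_i)$.

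*The ends.* Near $\mathbf x_i$, take $\eta=-\ln r_i$. Then $\psi=r_i^{1/2}\Psi$ solves (3) with $q=0$ and $S=r_i^6\varrho$. Each component of $r_i^3\bar A$ has the form $P(\omega_i)+r_iP'(\omega_i)+r_i^3G(r_i\omega_i)$, with $P,P'$ polynomials and $G$ analytic. Lemma 2 applies with $\mu=m_i/2$.

Near infinity, take $\eta=\ln r_1$, $s=1/r_1$ and $\mathbf d_j=\mathbf x_j-\mathbf x_1$. We have

$$\frac{\mathbf x-\mathbf x_j}{r_1}=\omega_1-s\mathbf d_j,\qquad\frac{r_j^2}{r_1^2}=1-2\mathbf d_j\cdot s\omega_1+|\mathbf d_j|^2|s\omega_1|^2 .$$

Each Bowen-York term is a homogeneous polynomial of degree two or three in $\mathbf x-\mathbf x_j$, divided by $r_j^5$. Thus $e^{-2\eta}S=r_1^4\varrho$ has the form required by Lemma 2, which applies with $\mu=1$.

The remaining terms of $\Psi_0$ are covered by (c). Therefore $r_i^{1/2}U$ is of class $\mathcal A$ at $\mathbf x_i$, and $r_1^{1/2}U$ is of class $\mathcal A$ at infinity.

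*The splitting.* By Cartan's theorem [21], the sheaf of real analytic functions on $S^3$ has vanishing first cohomology. Consequently, if two open sets cover $S^3$, an analytic function on their intersection is a difference of analytic functions on the two sets.

Identify $S^3$ with $\mathbb R^3\cup\{\infty\}$ and put $\Omega=(1+|\mathbf x|^2)^{1/2}$. For each $i\ge2$, apply the theorem to $\Omega U$, with the cover formed by $S^3\setminus\{\mathbf x_i\}$ and a small ball about $\mathbf x_i$. We obtain $U_i$ such that $\Omega U_i$ is analytic on $S^3\setminus\{\mathbf x_i\}$ and $U-U_i$ extends analytically across $\mathbf x_i$. Set $U_1=U-\sum_{i\ge2}U_i$.

Every $U_i$ is then analytic on $\mathbb R^3\setminus\{\mathbf x_i\}$ and differs from $U$ near $\mathbf x_i$ by an analytic function. For $i\ge2$ and any $j$, the function $r_jU_i$ is analytic in $\omega_j/r_j$ at infinity, since $r_j/\Omega$ is. By the previous step and (c), each $r_i^{1/2}U_i$ is of class $\mathcal A$ at both ends. Fact (b) completes the proof. ∎

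### C. The exact rate for rational Chebyshev bases

We return to one hole and set $S=0$. The radial functions of Refs. [6,7] are polynomials in a variable $x\in[-1,1]$ with

$$r=r_0+L_r\frac{1+x}{1-x},\qquad r_0,L_r>0 .$$

Let $E(N_x)$ be the least error with which $\Psi$ can be approximated on $r\ge r_0$ by a polynomial of degree $N_x$ in $x$ whose coefficients are arbitrary functions of $\omega$. The error may be measured in the maximum norm or in $L^2(dx\,d\omega)$, the norm used in Ref. [7].

**Theorem 3.** *If $A_0\neq0$, then for either norm and all $r_0,L_r>0$,*

$$\lim_{N_x\to\infty}\frac{\ln E(N_x)}{\ln^2N_x}=-\kappa,\qquad\kappa=\frac4{\sigma^2}.$$

*Proof.* We first derive a multipole expansion. By (d) and (6), $\sum_\ell\sup_\omega|F_\ell(\eta)|\le Cg(\xi)$ in a strip, and (7) holds there by continuation. Define

$$H_\ell(\omega)=\frac1{2\lambda}\int_{\mathbb R}e^{\lambda t}F_\ell(t)\,dt,\qquad\text{so that}\qquad u_\ell-H_\ell e^{-\lambda\eta}=-\frac1\lambda\int_0^\infty\sinh(\lambda t)F_\ell(\eta+t)\,dt.\tag{20}$$

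Given an integer $K\ge1$, use (20) for $\ell<K$ and (7) for $\ell\ge K$. In both cases the kernel is at most $e^{Kt}$ in modulus. A Gaussian integral then gives, throughout the strip,

$$\Big|\Psi-1-\frac{m_0}{2r}-\sum_{\ell<K}\frac{H_\ell}{r^{\ell+1}}\Big|\le\frac{G_K}{|r|^{K+1/2}},\qquad\sum_{\ell<K}\sup|H_\ell|\le G_K,\qquad G_K=e^{\sigma^2K^2/4+CK}.\tag{21}$$

*Upper bound, in the maximum norm.* Put $x=\cos\vartheta$. Then $1/r$ is an analytic periodic function of $\vartheta$, positive except for a double zero at $\vartheta=0$. For a small fixed $\rho$ and $0<\vartheta\le\pi$, the complex disc of radius $\rho\vartheta$ about $\vartheta$ is thus mapped into the strip, and $|1/r|\le C\vartheta^2$ on it.

Apply Cauchy's estimate on this disc to the remainder in (21), and on discs of fixed radius to the finite sum. The derivatives of the remainder up to order $2K$ tend to zero as $\vartheta\to0$. Hence $\Psi$ is a periodic $C^{2K}$ function of $\vartheta$, with

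$$|\partial_\vartheta^{2K}\Psi|\le(2K)!\,C^KG_K .$$

Its $k$th Chebyshev coefficient is at most $2k^{-2K}(2K)!\,C^KG_K$. For $K=\lceil\kappa\ln k\rceil$ this is $\exp[-\kappa\ln^2k+O(\ln k\ln\ln k)]$. Summing over $k>N_x$ gives the upper bound.

*Lower bound, in $L^2$.* As $\eta\to+\infty$ we have $f/f''\to0$, so $F=\frac14A_0f''e^{\eta/2}(Q+o(1))$ uniformly in $\omega$. Choose a real harmonic $Y$, of degree $\ell$, with $\langle QY\rangle\ne0$. For large $\eta$, $\langle FY\rangle$ has constant sign and modulus $\exp(-\eta^2/\sigma^2+O(\eta))$. By (20), the function $R=e^{-\eta/2}\langle(u_\ell-H_\ell e^{-\lambda\eta})Y\rangle$ has a modulus of the same form. Since $\eta=-2\ln\vartheta+O(1)$,

$$\ln|R|=-\kappa\Lambda^2+O(\Lambda)\qquad\text{at }\vartheta=e^{-\Lambda},\quad\Lambda\to\infty.\tag{22}$$

In particular, all $\vartheta$-derivatives of $R$ vanish at $\vartheta=0$.

The difference $\langle\Psi Y\rangle-R$ is a polynomial in $1/r$, hence analytic in $x$ on $[-1,1]$. The orthonormal Legendre coefficients of $R$ therefore satisfy $|R_k|\le CE(k-1)+Ce^{-bk}$.

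Suppose that, for some $\varepsilon>0$ and arbitrarily large $N_x$,

$$E(N_x)\le e^{-\kappa(1+2\varepsilon)^2z^2},\qquad z=\ln N_x.\tag{23}$$

Put $\Lambda=(1+\varepsilon)z$ and $\nu=\lfloor2\kappa\Lambda\rfloor$, and write $t=\ln k$. Taylor's formula of order $\nu$ at $\vartheta=0$ and Bernstein's inequality for trigonometric polynomials give, at $\vartheta=e^{-\Lambda}$,

$$|R|\le2\sum_{k\ge1}k\,e^{\nu(t-\Lambda)}|R_k|\le2e^{-\kappa\Lambda^2+\Lambda}\sum_{k\ge1}k\,|R_k|\,e^{\kappa t^2-\kappa(t-\Lambda)^2}.$$

We split the last sum into two ranges.

For $z<t\le(1+2\varepsilon)z$, the exponent $\kappa t^2-\kappa(t-\Lambda)^2$ is largest at the right endpoint. By (23) and the monotonicity of $E$, each term is at most $Cke^{-\kappa\varepsilon^2z^2}$, and here $k\le e^{(1+2\varepsilon)z}$.

For the other $k$ we have $|t-\Lambda|\ge\varepsilon z$, and so $t\le C_\varepsilon|t-\Lambda|$. The upper bound already proved gives $k^3|R_k|e^{\kappa t^2}\le Ce^{o(t^2)}\le C_\varepsilon e^{\kappa(t-\Lambda)^2/2}$. Each of these terms is thus at most $C_\varepsilon k^{-2}e^{-\kappa\varepsilon^2z^2/2}$.

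Altogether $|R|\le C_\varepsilon\exp(-\kappa\Lambda^2+\Lambda-\kappa\varepsilon^2z^2/2)$, which contradicts (22). ∎

The lower bound concerns the trial space, so it holds however the coefficients are computed. Treating the term $m_0/2r$ exactly does not change it, since that term is analytic in $x$. An accuracy $\epsilon$ thus requires radial degree $\exp[(\sigma/2+o(1))\sqrt{\ln(1/\epsilon)}]$, which exceeds every power of $\ln(1/\epsilon)$. The scheme (11) needs $O(\ln^3(1/\epsilon))$ unknowns in total.

### D. The angular pattern of $\Psi_4$

We keep $S=0$ and use the tetrad of Ref. [7]. It is built from the unit normal and the orthonormal frame of (1), with $\bar m=(e_\theta-ie_\phi)/\sqrt2$. By uniqueness, $\Psi$ is invariant under the three coordinate reflections. Hence $H_\ell=0$ for odd $\ell$, and

$$H_2=\alpha_0P_2(\cos\theta)+\alpha_2\sin^2\theta\cos2\phi .$$

**Theorem 4.** *On the initial slice,*

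$$\Psi_4=-\frac1{r^5}\Big\{3\alpha_0\sin^2\theta+2\alpha_2\big[(1+\cos^2\theta)\cos2\phi+2i\cos\theta\sin2\phi\big]\Big\}+O(r^{-6}).\tag{24}$$

*Proof.* For time-symmetric vacuum data, the electric part of the Weyl tensor is the Ricci tensor of the slice and the magnetic part vanishes. Thus $\Psi_4=R_{ij}\bar m^i\bar m^j$. The wave $q$ and its derivatives decay faster than any power of $r$. Up to such terms,

$$\Psi_4=\Psi^{-6}(6\,\partial_i\Psi\,\partial_j\Psi-2\Psi\,\partial_i\partial_j\Psi)\,e^ie^j,$$

where $e$ is the Euclidean counterpart of $\bar m$.

For fixed $K$, the expansion (21) may be differentiated. In $\eta$ this follows from Cauchy's estimate, and in the angles from applying the rotation generators to $F$. Functions of $r$ alone are annihilated by $e^i\partial_i$ and $e^ie^j\partial_i\partial_j$, because $e$ is null and tangent to the spheres. The leading contribution therefore comes from $H_2/r^3$. It equals

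$$-r^{-5}\Big[\big(\partial_\theta^2-\cot\theta\,\partial_\theta-\csc^2\theta\,\partial_\phi^2\big)H_2-2i\,\partial_\theta\big(\csc\theta\,\partial_\phi H_2\big)\Big],$$

and substituting $H_2$ gives (24). ∎

In particular, the limit of $r^3\Psi_4$ plotted in Ref. [7] is zero for the exact solution. The trial functions used there allow a $1/r$ term in every harmonic, whereas the exact $1/r$ term is spherical. A nonzero value of that limit thus reflects discretization error.

The true coefficients follow from $\langle H_2Y\rangle=\frac15\int e^{5\eta/2}\langle V\psi Y-\beta u_\phi Y_\phi\rangle\,d\eta$, with $Y$ of degree two. The integrand is in $\mathcal A$. As in the proof for $M_p$, the analogue of (12) gives $\alpha_0$ and $\alpha_2$ with error $O(e^{-bp})$.

They can also be found explicitly at small amplitude. Then $\mathcal E$ is uniformly coercive, $u=O(A_0)$, and to first order

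$$F=\tfrac14A_0\big[f''Q+f(Q_{\theta\theta}+2\csc^2\theta\,Q_{\phi\phi})\big]\psi_0 .$$

Put $I_k=\int e^{k\eta}f\,d\eta=2\sqrt\pi\,\sigma\,e^{k^2\sigma^2/4}\cosh k\eta_0$, so that $\int e^{k\eta}f''d\eta=k^2I_k$. The means of $\sin^2\theta$ and $\sin^4\theta$ are $2/3$ and $8/15$, and their $P_2$ coefficients are $-2/3$ and $-16/21$. The degree-two part of $\sin^4\theta\cos2\phi$ is $\frac67\sin^2\theta\cos2\phi$. For isometric data with $n=4$, Eqs. (8) and (20) give, up to $O(A_0^2)$,

$$M=2-\frac{2(2+c)}{15}I_0A_0,\qquad\alpha_0=-\frac{2+c}{105}(7I_3-3I_2)A_0,\qquad\alpha_2=-\frac c{140}(7I_3+22I_2)A_0 .$$

Since $I_3>I_2>0$, the last two expressions cannot both vanish. The order $r^{-5}$ is therefore exact for small $A_0\neq0$. The first formula accounts for the initial decrease of the mass with the amplitude seen in Refs. [1,7], and shows that this slope changes sign at $c=-2$.

## V. Final remarks

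The lack of analyticity at the ends does not prevent distorted holes or Bowen-York punctures from being computed at the rate $\exp(-bN^{1/3})$. The gain over the standard $hp$ exponent $1/4$ comes from (5), which makes the angular cost summable over the radial shells, as in (10). Theorem 3 turns the departure from exponential convergence noticed in Ref. [6] into an exact law, independent of the map parameter.

The results have the following limits.

- They are asymptotic, and the constants depend on the data. We have run no computations and make no claim about which scheme is faster at a given precision. For $\sigma=1$ the rate in Theorem 3 is very rapid, and it can look exponential over a finite range of resolutions.
- Theorem 1 includes all quadrature errors, whereas Theorem 2 assumes exact integration.
- The sinc functions decay slowly in $\eta$. Asymptotic quantities must therefore be obtained from integrals such as (12), rather than from a limit of $\psi_p$.
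- Adding rotation to a non-axisymmetric wave requires solving the momentum constraint as well, which we have not treated.

The natural next steps are an implementation of (11) and a quadrature analysis of (13).

## Appendix: proof of Lemma 2

Elliptic estimates on unit slabs show that all derivatives of $w$ are $O(e^{-\eta/2})$. Hence, for real $\eta$,

$$\|w_\ell(\eta)\|\le C(\ell+1)^{-6}e^{-\eta/2}.\tag{A1}$$

Let $K\ge2n$ bound the degrees of the polynomials $P$, and let $0\le\delta\le1/(2K)$. For $T>0$ put $\tau=\mathrm{Re}\,\eta-T$ and $\mathcal D=\{\eta:|\mathrm{Im}\,\eta|\le\min(\tau,1)\}$. For functions whose components are continuous on $\mathcal D$ and holomorphic inside, define the complete norms

$$|v|_{s,\alpha}=\sum_\ell(\ell+1)^s\sup_{\mathcal D}e^{\delta\ell(1+\tau)+\alpha\tau}\|v_\ell(\eta)\| .$$

The constants in the next three steps are independent of $T$ and $\delta$.

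*Products.* Let $i=\min(\ell,k)$. The product $v_\ell y_k$ has at most $2i+1$ harmonic components. Each has degree at most $\ell+k$ and norm at most $\sqrt{2i+1}\,\|v_\ell\|\|y_k\|$. For $s\ge2$ we have $(2i+1)^{3/2}(\ell+k+1)^s\le2^{s+2}(\ell+1)^s(k+1)^s$. Therefore

$$|vy|_{s,\alpha}\le2^{s+2}|v|_{s,0}\,|y|_{s,\alpha}.\tag{A2}$$

Also $|v_\phi|_{s-1,\alpha}\le|v|_{s,\alpha}$.

*The inverse of $\mathcal L$.* The bounded solution of $\mathcal Lv=y$ that vanishes at $\eta=T$ is

$$(\mathcal Gy)_\ell=\frac1{2\lambda}\Big[\int_T^\eta e^{-\lambda(\eta-t)}y_\ell\,dt+\int_\eta^\infty e^{-\lambda(t-\eta)}y_\ell\,dt-\int_T^\infty e^{-\lambda(\eta+t-2T)}y_\ell\,dt\Big].$$

The first path is a segment in the convex set $\mathcal D$, on which $|dt|\le\sqrt2\,d\,\mathrm{Re}\,t$. The other paths are horizontal. Since $\delta\ell+\frac14\le\lambda/2$, each integral gains a factor $C/\lambda$ in the weighted supremum. Hence

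$$|\mathcal Gy|_{4,1/4}\le C|y|_{2,1/4}.\tag{A3}$$

*Smallness.* If $P$ has degree at most $K$ and $\chi=\chi(\eta)$, then $|\chi P|_{s,\alpha}\le C_{P,s}\sup_{\mathcal D}e^{(1/2+\alpha)\tau}|\chi|$. Expand $e^{2q}$ and the functions $G$ in power series and use (A2). It follows that

$$|\beta|_{3,0},\quad|V|_{2,0},\quad|e^{\eta/2}V|_{2,1/4},\quad|e^{-7\eta/2}S|_{2,1/4},\quad|e^{-\eta/2}|_{2,0}$$

all tend to zero as $T\to\infty$, uniformly in $\delta$. Now

$$F[\mu e^{\eta/2}+v]=\partial_\phi(\beta v_\phi)+Vv+\mu e^{\eta/2}V+\mu^{-7}e^{-7\eta/2}S\,(1+\mu^{-1}e^{-\eta/2}v)^{-7}.$$

Expand the last factor binomially and apply (A2) and (A3). For all large $T$, the map $\mathcal N(v)=\mathcal GF[\mu e^{\eta/2}+v]$ is bounded by $1/2$, and has Lipschitz constant at most $1/2$, on the unit ball of $|\cdot|_{4,1/4}$.

The same estimates hold for continuous components on the half-line $[T,\infty)$ with $\delta=0$. We call this the half-line space.

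*The fixed point.* By (A1), we can fix $T$ so large that, in addition, $w$ lies in the unit ball of the half-line space and $\sum_\ell(\ell+1)^4\|w_\ell(T)\|\le1/4$. The function $w(T,\cdot)$ is real analytic [19], so its components decay geometrically. By dominated convergence we can now choose $\delta>0$ such that

$$\sum_\ell(\ell+1)^4e^{\delta\ell}\|w_\ell(T)\|\le\tfrac12 .$$

The function $W$ with $W_\ell=e^{-\lambda(\eta-T)}w_\ell(T)$ then has $|W|_{4,1/4}\le1/2$. Thus $v\mapsto W+\mathcal N(v)$ is a contraction of the unit ball in both spaces.

Its fixed point on $\mathcal D$ restricts to a fixed point in the unit ball of the half-line space. The given $w$ is also a fixed point there, since each $w_\ell$ is a bounded solution of its radial equation with the prescribed value at $T$. The two therefore coincide. So $w_\ell$ extends holomorphically to the interior of $\mathcal D$, with

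$$\|w_\ell(\eta)\|\le e^{-\delta\ell(1+\tau)-\tau/4}.$$

Since $1+\tau\ge(1+\mathrm{Re}\,\eta)/(1+T)$, this gives (5), with a smaller $\delta$, on the half-strip $\mathrm{Re}\,\eta>T+1$, $|\mathrm{Im}\,\eta|<1$. ∎

## References

[1] D. Bernstein, D. Hobill, E. Seidel and L. Smarr, Phys. Rev. D **50**, 3760 (1994).

[2] S. Brandt and E. Seidel, Phys. Rev. D **54**, 1403 (1996).

[3] S. Brandt, K. Camarda, E. Seidel and R. Takahashi, Class. Quantum Grav. **20**, 1 (2003).

[4] J. D. Brown and L. L. Lowe, Phys. Rev. D **70**, 124014 (2004).

[5] S. Brandt and B. Brügmann, Phys. Rev. Lett. **78**, 3606 (1997).

[6] L. E. Kidder and L. S. Finn, Phys. Rev. D **62**, 084026 (2000).

[7] H. P. de Oliveira and E. L. Rodrigues, *Three dimensional distorted black holes: using the Galerkin-Collocation method*, arXiv:1502.05819.

[8] J. M. Bowen and J. W. York, Phys. Rev. D **21**, 2047 (1980).

[9] M. Ansorg, B. Brügmann and W. Tichy, Phys. Rev. D **70**, 064011 (2004).

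[10] F. De Ceuster and T. G. F. Li, arXiv:2609.10173.

[11] P. C. M. Clemente and H. P. de Oliveira, arXiv:1703.09131; W. Barreto et al., arXiv:1803.00850.

[12] T. Vincent, H. P. Pfeiffer and N. L. Fischer, arXiv:1907.01572.

[13] M. Holst, *Adaptive numerical treatment of elliptic systems on manifolds*, arXiv:1001.1367.

[14] Y. Maday and C. Marcati, arXiv:1810.09010; C. Marcati, M. Rakhuba and C. Schwab, arXiv:1912.07996.

[15] F. Stenger, *Numerical Methods Based on Sinc and Analytic Functions* (Springer, 1993).

[16] P. M. W. Gill, B. G. Johnson and J. A. Pople, Chem. Phys. Lett. **209**, 506 (1993).

[17] A. D. Becke and R. M. Dickson, J. Chem. Phys. **89**, 2993 (1988); P. Grandclément, E. Gourgoulhon and S. Bonazzola, Phys. Rev. D **65**, 044021 (2002).

[18] M. Cantor and D. Brill, Compositio Math. **43**, 317 (1981).

[19] C. B. Morrey, Amer. J. Math. **80**, 198 (1958).

[20] S. Dain and H. Friedrich, Commun. Math. Phys. **222**, 569 (2001).

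[21] H. Cartan, Bull. Soc. Math. France **85**, 77 (1957).
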